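\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reachable states in dynamic debonding]{Reachable states and minimal control time for dynamic debonding with damping and nonlinear forces}
\author{Claude}
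\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35L71, 35R35, 74H20, 93B03, 93B05}
\keywords{Boundary controllability; dynamic debonding; Griffith's criterion; damped wave equation; minimal time.}

\begin{abstract}
We consider the peeling of a thin film, modelled by a one-dimensional wave equation on an interval whose free endpoint obeys Griffith's criterion. For the damped semilinear equation and for every time $T>0$, we give a necessary and sufficient condition for a state to be reachable by a boundary control, in the energy, Lipschitz, and $C^1$ classes. This extends a theorem of De~Nitti and Shao on the undamped linear equation. For that equation with constant toughness, we describe the reachable set explicitly and compute the minimal time, which depends on the regularity of the control.
\end{abstract}

\maketitle

\section{Introduction}

A film glued to a rigid support is peeled off by moving one of its ends; see \cite[Section 7.4]{Fr}. At time $t$ the detached part is an interval $[0,\ell(t)]$. Allowing for viscous damping and for a force that depends on the displacement $y$, we have
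\begin{equation}\label{eq.wave}
\begin{cases}
\partial_{tt}^2y-\partial_{xx}^2y+\nu\,\partial_ty=g(t,x,y), & t>0,\ 0<x<\ell(t),\\
y(t,0)=u(t),\quad y(t,\ell(t))=0, & t\ge0,\\
\ell(0)=\ell_0,\quad y(0,\cdot)=y_0,\quad \partial_ty(0,\cdot)=y_1.
\end{cases}
\end{equation}
The \emph{front} $\ell$ is also unknown. It follows \emph{Griffith's criterion}, which compares the energy release rate $G(t)=\frac12(1-\ell'(t)^2)\,\partial_xy(t,\ell(t))^2$ with the \emph{toughness} $\kappa$:
\begin{equation}\label{eq.griff}
0\le\ell'(t)<1,\qquad G(t)\le\kappa(t,\ell(t)),\qquad \ell'(t)\,[G(t)-\kappa(t,\ell(t))]=0.
\end{equation}
Throughout, $\nu\in\R$ and $\kappa:[0,\infty)^2\to(0,\infty)$ is locally Lipschitz. The function $g$ is continuous, and it is Lipschitz in $y\in\R$, uniformly for $(t,x)$ in bounded sets. The \emph{undamped model} is the case $\nu=0$, $g=0$, $\kappa=\kappa(x)\ge c>0$, whose well-posedness was proved by Dal Maso, Lazzaroni, and Nardini \cite{DLN}. Riva and Nardini \cite{RN} proved well-posedness with damping, for data of finite energy.

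We ask for which times $T$ and targets $(\bar\ell_0,\bar y_0,\bar y_1)$ some control $u$ yields
\[
\ell(T)=\bar\ell_0,\qquad y(T,\cdot)=\bar y_0,\qquad \partial_ty(T,\cdot)=\bar y_1.
\]
The answer involves the travelling components of the data,
\[
p_0=y_1-y_0',\qquad q_0=y_1+y_0',\qquad \bar p=\bar y_1-\bar y_0',\qquad \bar q=\bar y_1+\bar y_0'.
\]

\subsection{Control of Waves and of the Front}

On a fixed domain, the boundary control of linear waves is classical; see the surveys of Russell \cite{Ru} and Lions \cite{Li}. Zuazua \cite{Zu} treated semilinear equations on an interval. In one dimension, controls can also be constructed by using $x$ as the evolution variable. This sidewise method goes back to Cirin\`a \cite{Ci}, and it was developed by Li and his collaborators (see, e.g., \cite{LY}); see \cite{SZ} for the related problem of prescribing a trace at the far endpoint. For domains whose motion is given in advance, we refer to \cite{BC,Mo,Sh}.

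The only controllability result for \eqref{eq.wave}--\eqref{eq.griff} known to us is due to De~Nitti and Shao \cite{DS}, and it concerns the undamped model. They single out an \emph{initial branch} of the front, which no control can affect and which ends at a length $\ell_*$. They also introduce \emph{admissible final branches}, which solve a constrained differential inclusion determined by the target and start at a length $\bar\ell_*$. Their Theorems 4.1 and 4.8 construct Lipschitz and $C^1$ controls from a final branch with $\ell_*\le\bar\ell_*<T/2$. They note that some final branch must exist if the target is reachable, and they argue heuristically that their time is optimal. Times $T\le2\ell_*$ are not covered. Their criterion is explicit for the static final branch, for which it requires $T>2\bar\ell_0$.

\subsection{Contributions and Outline}

Section~\ref{sec.prelim} defines solutions in the classes $H^1$, $C^{0,1}$, and $C^1$ and proves uniqueness. Section~\ref{sec.adm} extends the initial and final branches to \eqref{eq.wave}. Section~\ref{sec.control} contains the main result.
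\begin{itemize}
\item \emph{Reachable states (Theorem~\ref{thm.main}):} For the full system \eqref{eq.wave}--\eqref{eq.griff}, in each of the three classes and at every time $T>0$, we give a necessary and sufficient condition for reachability.
\item \emph{Damped model (Corollary~\ref{cor.damped}):} From any initial state, all states near a rest state of length $\bar\ell_0>\ell_*$ are reachable as soon as $T>2\bar\ell_0$, and this time is sharp.
\end{itemize}
In this generality the condition still asks for the existence of a final branch. In Section~\ref{sec.time} we solve that existence problem for the undamped model.
\begin{itemize}
\item \emph{Constant toughness (Theorem~\ref{thm.const}):} We describe the $H^1$ and $C^{0,1}$ reachable sets explicitly for all $T$. For $T>2\ell_*$, a target is reachable exactly when
\[
\bar\ell_0\ge\ell_*,\qquad \|\bar q\|_{L^\infty}^2\le2\kappa,\qquad T>\bar\ell_0+|\{\bar q=0\}|+\frac1{2\kappa}\int_0^{\bar\ell_0}\bar q^2\dd x.
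\]
This bound on $T$ can be arbitrarily close to half of the static time $2\bar\ell_0$.
\item \emph{Variable toughness (Theorem~\ref{thm.var}):} Under a mild assumption on either $\kappa$ or $\bar q$, the minimal time is given by the least solution of a differential inequality.
\item \emph{$C^1$ controls (Theorem~\ref{thm.c1}):} For constant toughness the criterion is again explicit. The minimal time can be almost twice the Lipschitz one, even for smooth data.
\end{itemize}
We also show that the Lipschitz theorem of \cite{DS} needs the speed of the final branch to stay away from $1$ (Example~\ref{ex.counter}). No such assumption is needed in the energy class.

\subsection{Comments on the Proof}

We keep the division of the front into three arcs from \cite{DS}. There the control is read off from d'Alembert's formula, since right- and left-moving waves interact only at the boundary. With damping or a force they interact everywhere, so we construct the solution first and take $u$ to be its trace.
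\begin{enumerate}[label=(\arabic*)]
\item In $\{x\ge t\}$ we solve forward, treating the front and the displacement together as one ordinary differential equation in the variable $t-x$.
\item In $\{t+x\ge T\}$ we solve backward from the target, along a final branch.
\item We join the two branches by an arc, and we prescribe on it Cauchy data that satisfy Griffith's criterion. The remaining region is then filled by a sidewise Volterra equation.
\end{enumerate}
In the last step, a single continuous function encodes both the arc and the Cauchy data. This lets us treat the three regularity classes at once.

\section{Preliminaries}\label{sec.prelim}

\subsection{Representations of the Solution}

As in \cite{RN}, the substitution $v=e^{\nu t/2}y$ removes the damping. It leads to a system of the same form with $\nu=0$, in which $g$ and $\kappa$ are replaced by
\[
\tfrac{\nu^2}4v+e^{\nu t/2}g(t,x,e^{-\nu t/2}v),\qquad e^{\nu t}\kappa(t,x).
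\]
Our assumptions and the front are preserved, and on the front the first derivatives are multiplied by $e^{\nu t/2}$. We therefore take $\nu=0$ in the definitions and proofs, except in Proposition~\ref{prop.energy} and Corollaries~\ref{cor.time} and \ref{cor.damped}.

We use the coordinates $\xi=t+x$ and $\eta=t-x$, indicated by square brackets as in $y[\xi,\eta]$, and we set
\[
p=(\partial_t-\partial_x)y=2\partial_\eta y,\qquad q=(\partial_t+\partial_x)y=2\partial_\xi y.
\]
A \emph{front} is a positive Lipschitz function $\ell$ with $0\le\ell'<1$ a.e. The maps $t\mapsto t\pm\ell(t)$ have a.e.\ positive derivative, so their inverses are absolutely continuous. The graph of $\ell$ can thus be written as $\xi=\Xi(\eta)$ or as $\eta=H(\xi)$, with $\Xi$ and $H$ absolutely continuous, and null sets on it are the same in the parameters $t,\xi,\eta$. We put
\[
\sigma=H'=\frac1{\Xi'}=\frac{1-\ell'}{1+\ell'}\in(0,1].
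\]
Conversely, an absolutely continuous $\Xi$ with $\Xi'\ge1$ and $\Xi(\eta)>\eta$ defines a front. A front on $[0,T]$ determines the closed regions
\begin{gather*}
\Omega=\{0\le t\le T,\ 0\le x\le\ell(t)\},\\
\Omega^i=\Omega\cap\{\eta\le0\},\qquad \Omega^f=\Omega\cap\{\xi\ge T\},\qquad \Delta=\Omega\cap\{\eta\ge0,\ \xi\le T\}.
\end{gather*}

Let $K$ be one of these regions and let $y\in C^0(K)$. Extend $g(\cdot,y)$ continuously to the plane, and let $W[\xi,\eta]=\frac14\int_0^\xi\int_0^\eta g$, which is a $C^1$ function. The interior of $K$ is connected and meets each characteristic in an interval. By d'Alembert's theorem, $y$ solves the wave equation $4\partial_\xi\partial_\eta y=g(\cdot,y)$ there, in the sense of distributions, if and only if
\begin{equation}\label{eq.rep}
y=A(\xi)+B(\eta)+W,
\end{equation}
with $A$ and $B$ continuous on the projections of $K$ to the two axes. Equivalently,
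\begin{equation}\label{eq.rect}
y[\xi_2,\eta_2]-y[\xi_1,\eta_2]-y[\xi_2,\eta_1]+y[\xi_1,\eta_1]=\frac14\int_{\xi_1}^{\xi_2}\!\!\int_{\eta_1}^{\eta_2}g(\cdot,y)\dd\eta\dd\xi
\end{equation}
for all rectangles $[\xi_1,\xi_2]\times[\eta_1,\eta_2]\subset K$. Since \eqref{eq.rect} is additive, solutions that agree along a characteristic can be glued along it.

If $A$ and $B$ are absolutely continuous, then
\begin{equation}\label{eq.pq}
p=2B'(\eta)+2\partial_\eta W,\qquad q=2A'(\xi)+2\partial_\xi W,\qquad \partial_\xi p=\partial_\eta q=\tfrac12g.
\end{equation}
These formulas define $p$ and $q$ a.e.\ on the front and on every time slice.

\begin{lemma}\label{lem.griff}
Suppose that $A$ and $B$ are absolutely continuous and that $y$ vanishes on the front. Then $q=-\sigma p$ and $2G=\sigma p^2=q^2/\sigma$ a.e.\ on the front. Moreover, \eqref{eq.griff} holds a.e.\ if and only if
\begin{equation}\label{eq.forward}
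\Xi'=\max\Big\{1,\frac{p^2}{2\kappa}\Big\}\quad\text{a.e.},
\end{equation}
and also if and only if
\begin{equation}\label{eq.backward}
q^2\le2\kappa\quad\text{and}\quad\sigma\in\Big\{1,\frac{q^2}{2\kappa}\Big\}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $y[\xi,H(\xi)]=0$ gives $q=-\sigma p$. Hence $\partial_xy=-\frac12(1+\sigma)p$. As $1-\ell'^2=4\sigma/(1+\sigma)^2$, we obtain $2G=\sigma p^2$. Now \eqref{eq.griff} says that $p^2=q^2\le2\kappa$ where $\sigma=1$, and that $\sigma p^2=q^2/\sigma=2\kappa$ where $\sigma<1$. Both \eqref{eq.forward} and \eqref{eq.backward} restate this.
\end{proof}

\begin{definition}
Let $X$ be $H^1$, $C^{0,1}$, or $C^1$, and let $X^-$ be $L^2$, $L^\infty$, or $C^0$, respectively.
\begin{itemize}
\item An \emph{$X$-solution} on $K$ is a pair $(\ell,y)$ such that \eqref{eq.rep} holds with $A,B\in X$, $y$ vanishes on the front, and \eqref{eq.griff} holds a.e.
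\item An \emph{$X$-state} is a triple $(\ell_0,y_0,y_1)$ with $\ell_0>0$, $(y_0,y_1)\in(X\times X^-)[0,\ell_0]$, and $y_0(\ell_0)=0$. For an \emph{initial} $C^1$-state we also require
\begin{equation}\label{eq.compat}
q_0(\ell_0)=-p_0(\ell_0)\Big/\max\Big\{1,\frac{p_0(\ell_0)^2}{2\kappa(0,\ell_0)}\Big\}.
\end{equation}
\item A target $X$-state is \emph{$X$-reachable at time $T$} if some $X$-solution on $\Omega$ takes the initial state at $t=0$ and the target at $t=T$. The control is then $u=y(\cdot,0)\in X[0,T]$.
\end{itemize}
\end{definition}

Another choice of $W$ changes $A$ and $B$ only by $C^1$ functions. The classes are the usual ones: $y$ has finite energy at all times, is Lipschitz, or is $C^1$ up to the boundary. By \eqref{eq.forward}, a $C^{0,1}$-solution has $\|\ell'\|_{L^\infty}<1$. A $C^1$-solution has, in addition, $\ell\in C^1$, and it must satisfy \eqref{eq.compat}.

\subsection{Well-Posedness}

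We will use the following form of Picard's theorem several times.

\begin{lemma}\label{lem.volterra}
Let $K\subset[0,\infty)^2$ be compact, and let $\theta$ be one of the functions $t,-t,-x$. For $P\in K$ let $D(P)\subset K\cap\{\theta\le\theta(P)\}$ be measurable, with $P\mapsto\mathbf 1_{D(P)}$ continuous into $L^1$. For any $h\in C^0(K)$ and $c\in\R$, the equation $y(P)=h(P)+c\iint_{D(P)}g(\cdot,y)$ has exactly one continuous solution.
\end{lemma}

\begin{proof}
In the norm $\max_Ke^{-\mu\theta}|y|$, the right-hand side has Lipschitz constant $O(1/\mu)$ as $\mu\to\infty$.
\end{proof}

The next result is contained in \cite{DLN,RN} for the linear models considered there. As in those papers, we parametrize the front by $\eta$.

\begin{proposition}\label{prop.free}
For every initial $X$-state there are $t_*\in[\ell_0,\infty]$, a front $\ell^i$ on $[0,t_*]\cap\R$, and a function $y^i$ on $\{t\le x\le\ell^i(t)\}$, with the following properties.
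\begin{enumerate}[label=(\roman*)]
\item $\ell^i(t)>t$ for $t<t_*$, and $\ell^i(t_*)=t_*$ if $t_*<\infty$.
\item On bounded time intervals, $(\ell^i,y^i)$ is an $X$-solution with the given initial state.
\item Every $H^1$-solution on $\Omega$ with this initial state coincides with $(\ell^i,y^i)$ in $\Omega^i$.
\end{enumerate}
Furthermore, an $H^1$-solution on $\Omega$ is determined by its initial state and by $u$.
\end{proposition}

\begin{proof}
\underline{Step 1.} Fix $R>\ell_0$, and consider the part of $\{\eta\le0\}$ where $\xi\le R$. Extend $y_0$ by zero beyond $\ell_0$. Given a solution, extend $y$ by $y_0(\xi)$ for $t<0$ and by zero beyond the front, and put $w(\eta)=y[\cdot,\eta]\in L^1(0,R)$ for $-\ell_0\le\eta\le0$. By \eqref{eq.pq}, $p$ equals
\[
\pi_w[\xi,\eta]=p_0(-\eta)+\frac12\int_{-\eta}^\xi g[\xi',\eta,w(\eta)(\xi')]\dd\xi'.
\]
Write $\hat\Xi=\min\{\max\{\Xi,\ell_0\},R\}$. By \eqref{eq.forward},
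\begin{equation}\label{eq.ode}
\frac{\mathrm dw}{\mathrm d\eta}=\frac12\mathbf 1_{[-\eta,\hat\Xi]}\,\pi_w[\cdot,\eta],\qquad
\frac{\mathrm d\Xi}{\mathrm d\eta}=\max\Big\{1,\frac{\pi_w[\hat\Xi,\eta]^2}{2\kappa[\hat\Xi,\eta]}\Big\},\qquad (w,\Xi)(-\ell_0)=(y_0,\ell_0).
\end{equation}
Here, once $\Xi$ has reached $R$, we redefine it by the second equation, which does not affect $w$.

In this region $|g|\le C(1+|y|)$. Gronwall's lemma and the first equation give $|w|\le M$ for all bounded solutions, where $M$ depends only on $C$, $R$, and the data. Truncating the last argument of $g$ at $\pm M$ preserves this estimate, so we may assume that $g$ is bounded. Then $\pi_w[\xi,\eta]-p_0(-\eta)$ is bounded, and it is Lipschitz in $(w,\xi)\in L^1(0,R)\times\R$. Consequently the right-hand side of \eqref{eq.ode} is bounded and Lipschitz on $L^1(0,R)\times\R$, with both constants at most $C'(1+p_0(-\eta)^2)$. This function of $\eta$ is integrable. Picard iteration therefore gives a solution of \eqref{eq.ode} on $[-\ell_0,0]$, which is unique on each $[-\ell_0,\eta_1]$.

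\underline{Step 2.} Conversely, the solution of \eqref{eq.ode} defines a front, and $w$ has the continuous representative
\[
y[\xi,\eta]=y_0(\xi)+\frac12\int_{\eta_0(\xi)}^\eta\pi_w[\xi,\eta']\dd\eta',\qquad
\eta_0(\xi)=\begin{cases}-\xi,&\xi\le\ell_0,\\ H(\xi),&\xi\ge\ell_0.\end{cases}
\]
This function solves the wave equation, vanishes on the front, and has $p=\pi_w$. Thus it takes the initial data and satisfies \eqref{eq.forward}. By uniqueness, the solutions for different $R$ fit together into a pair $(\ell^i,y^i)$. If $\Xi(0)<R$ for some $R$, we set $t_*=\Xi(0)/2$, and otherwise $t_*=\infty$. This gives (i).

The past $\{\xi\le R,\ \eta\le\eta_1\}$ of a point $[R,\eta_1]\in\Omega^i$ lies in $\{t\le T\}$. Uniqueness for \eqref{eq.ode} in this set gives (iii); for $R\le\ell_0$, only the first equation is needed.

For (ii), note that $2B'(\eta)-p_0(-\eta)$ is continuous, so $B\in X$. The initial condition then gives $A\in X[0,\ell_0]$. For $\xi\ge\ell_0$, the function $A(\xi)=-B(H(\xi))-W[\xi,H(\xi)]$ is absolutely continuous, and it is Lipschitz by \eqref{eq.pq} and \eqref{eq.backward}. If $X=C^1$, then $p$, $\sigma$, and $q=-\sigma p$ are continuous on the front, and \eqref{eq.compat} makes $A'$ continuous at $\ell_0$.

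\underline{Step 3.} Suppose that two solutions have the same control and the same state at time $s$. By (iii), applied from time $s$, they agree in $\{x\ge t-s\}$. In the triangle $\{0\le x\le t-s,\ t-s+x\le\ell_0\}$, apply \eqref{eq.rect} to rectangles with one vertex on $x=0$ and one side on $x=t-s$. Both solutions satisfy the same equation of the type in Lemma~\ref{lem.volterra}, so they agree there too. Hence they agree up to time $s+\ell_0/2$, and we iterate.
\end{proof}

\section{Admissible solutions}\label{sec.adm}

\subsection{The Initial Branch}

We call $\ell^i$ the \emph{initial branch} and write $\ell_*=t_*$ for its final length. For $C^1$-solutions with $t_*<\infty$, let $p_*$ be the value of $(\partial_t-\partial_x)y^i$ at $(t_*,\ell_*)$. We allow $\ell_*=\infty$ in general, but this does not occur in the damped model.

\begin{proposition}\label{prop.energy}
If $g=0$, $\nu\ge0$, and $\kappa\ge c>0$, then
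\[
\ell_*\le\ell_0+\frac1{2c}\int_0^{\ell_0}(y_1^2+y_0'^2)\dd x.
\]
If moreover $\nu=0$ and $\kappa$ is constant, then
\begin{equation}\label{eq.lstar}
2\ell_*=\ell_0+\int_0^{\ell_0}\max\Big\{1,\frac{p_0^2}{2\kappa}\Big\}\dd x.
\end{equation}
\end{proposition}

\begin{proof}
Along a.e.\ characteristic we have
\begin{equation}\label{eq.damped}
(\partial_t+\partial_x)p=-\tfrac\nu2(p+q),\qquad(\partial_t-\partial_x)q=-\tfrac\nu2(p+q).
\end{equation}
Thus $(\partial_t+\partial_x)p^2+(\partial_t-\partial_x)q^2\le0$. Integrate this over $\{0\le t\le s,\ t\le x\le\ell^i(t)\}$ for $s<t_*$, each term along its own characteristics. Dropping the nonnegative terms on $t=s$ and $x=t$ leaves
\[
\int_{\text{front}}(p^2\dd\eta-q^2\dd\xi)\le\int_0^{\ell_0}(p_0^2+q_0^2)\dd x=2\int_0^{\ell_0}(y_1^2+y_0'^2)\dd x.
\]
By Lemma~\ref{lem.griff}, the integrand on the left is $2G\,(\mathrm d\xi-\mathrm d\eta)=4\kappa\dd\ell$. The left-hand side is therefore at least $4c(\ell^i(s)-\ell_0)\ge4c(s-\ell_0)$, which proves the bound. If $\nu=0$, then $p=p_0(-\eta)$, and \eqref{eq.lstar} follows by integrating \eqref{eq.forward}.
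\end{proof}

\subsection{The Final Branch}

Fix $T>0$ and a target $X$-state. A \emph{candidate} is a front $\LL$ on an interval $[\bar t_*,T]\subset[0,T]$ with $\LL(T)=\bar\ell_0$, such that either $\bar t_*+\LL(\bar t_*)=T$, or $\bar t_*=0$ and $\LL(0)>T$. In the second case we call $\LL$ \emph{truncated}. Its \emph{entry length} is $\bar\ell_*=\LL(\bar t_*)$. A candidate determines the region
\[
\Omega^f=\{\bar t_*\le t\le T,\ T-t\le x\le\LL(t)\}.
\]

\begin{lemma}\label{lem.back}
For each candidate there is exactly one solution $z$ of the wave equation on $\Omega^f$, with $A$ and $B$ absolutely continuous, that vanishes on the front and has data $(\bar y_0,\bar y_1)$ at $t=T$. With $\bar\eta=T-\bar\ell_0$, it satisfies $A\in X[T,T+\bar\ell_0]$ and $B\in X[\bar\eta,T]$.
\end{lemma}

\begin{proof}
In the triangle $\eta\ge\bar\eta$, the backward Cauchy problem is equivalent to d'Alembert's formula with its Duhamel term. Lemma~\ref{lem.volterra} with $\theta=-t$ solves it, and \eqref{eq.pq} at $t=T$ gives the stated regularity. For $\eta\le\bar\eta$, the boundary condition and \eqref{eq.rect} require
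\[
z[\xi,\eta]=z[\xi,\bar\eta]-z[\Xi(\eta),\bar\eta]+\frac14\int_\xi^{\Xi(\eta)}\!\!\int_\eta^{\bar\eta}g(\cdot,z)\dd\eta'\dd\xi'.
\]
The same lemma gives a unique continuous solution. It solves the wave equation and vanishes on the front, and it matches the first piece because $\bar y_0(\bar\ell_0)=0$. Finally, for $\eta\le\bar\eta$ the function $B(\eta)=-A(\Xi(\eta))-W[\Xi(\eta),\eta]$ is absolutely continuous.
\end{proof}

Let $q_\LL(t)$ be the trace of $(\partial_t+\partial_x)z$ at $(t,\LL(t))$. In the undamped model $q_\LL(t)=\bar q(t+\LL(t)-T)$, and \eqref{eq.incl} below is the inclusion of \cite[Definition 3.7]{DS}.

\begin{definition}
A candidate is an \emph{$H^1$-admissible final branch} if, for a.e.\ $t$ and with $\kappa=\kappa(t,\LL(t))$,
\begin{equation}\label{eq.incl}
q_\LL^2\le2\kappa,\qquad\LL'\in\Big\{0,\frac{2\kappa-q_\LL^2}{2\kappa+q_\LL^2}\Big\}.
\end{equation}
It is \emph{$C^{0,1}$-admissible} if also $\|\LL'\|_{L^\infty}<1$. It is \emph{$C^1$-admissible} if, in addition to both conditions, $\LL\in C^1$ and
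\begin{equation}\label{eq.terminal}
\bar y_1(\bar\ell_0)+\LL'(T)\,\bar y_0'(\bar\ell_0)=0.
\end{equation}
In the last case, $\bar p_*$ denotes the value of $(\partial_t-\partial_x)z$ at $(\bar t_*,\bar\ell_*)$.
\end{definition}

\begin{proposition}\label{prop.adm}
The pair $(\LL,z)$ is an $X$-solution on $\Omega^f$ if and only if $\LL$ is $X$-admissible.
\end{proposition}

\begin{proof}
Condition \eqref{eq.incl} is \eqref{eq.backward}, and \eqref{eq.terminal} is the relation $q=-\sigma p$ at $t=T$. With the regularity of the front noted in Section~\ref{sec.prelim}, this proves necessity.

For sufficiency, only the regularity of $B$ on $\{\eta\le\bar\eta\}$ and across $\bar\eta$ remains. By \eqref{eq.pq}, it is that of $p=-q_\LL/\sigma$ on the front. Since $\sigma p^2\le2\kappa$, we always have
\[
\int p^2\dd\eta=\int\sigma p^2\dd\xi\le\int2\kappa\dd\xi<\infty.
\]
If $\|\LL'\|_{L^\infty}<1$, then $p^2\le2\kappa/\sigma$ is bounded. In the $C^1$ case, $q_\LL$ and $1/\sigma$ are continuous, and \eqref{eq.terminal} makes $B'$ continuous at $\bar\eta$.
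\end{proof}

\section{Controllability}\label{sec.control}

\subsection{Reachable States}

The following theorem covers all times and all three classes.

\begin{theorem}[Reachable states]\label{thm.main}
Let $X\in\{H^1,C^{0,1},C^1\}$, fix an initial $X$-state, and let $T>0$. A target $X$-state is $X$-reachable at time $T$ for \eqref{eq.wave}--\eqref{eq.griff} if and only if it has an $X$-admissible final branch $\LL$ with the following property.
\begin{enumerate}[label=(\roman*)]
\item When $T>2\ell_*$: we have $\ell_*\le\bar\ell_*<T/2$. If $X=C^1$ and $\bar\ell_*=\ell_*$, we also have $(\ell^i)'(t_*)=\LL'(\bar t_*)=0$.
\item When $T=2\ell_*$: we have $\bar\ell_*=\ell_*$. If $X=C^1$, we also have $\bar p_*=p_*$.
\item When $T<2\ell_*$: we have $\bar t_*<t_*$, $\LL=\ell^i$ on $[\bar t_*,\min\{T,t_*\}]$, and $z=y^i$ on $\Omega^f\cap\{x\ge t\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
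In (i) and (ii) the branch is not truncated, so $\bar t_*=T-\bar\ell_*$. For the undamped model and $X\ne H^1$, the sufficiency of (i) is \cite[Theorems 4.1 and 4.8]{DS}, with the amendment explained in Example~\ref{ex.counter}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose first that an $X$-solution $(\ell,y)$ reaches the target. Let $\bar t_*$ be the first time at which $t+\ell(t)\ge T$, and let $\LL$ be the restriction of $\ell$ to $[\bar t_*,T]$. Then $y=z$ on $\Omega^f$ by Lemma~\ref{lem.back}, so $\LL$ is $X$-admissible by Proposition~\ref{prop.adm}. By Proposition~\ref{prop.free}, $(\ell,y)=(\ell^i,y^i)$ in $\Omega^i$.

The function $t+\ell(t)$ is strictly increasing, and it equals $2\ell_*$ at $t_*$ if $t_*\le T$. So $\bar t_*-t_*$ has the sign of $T-2\ell_*$, which gives (ii) and (iii). If $T>2\ell_*$, the monotonicity of $\ell$ and of $t-\ell(t)$ gives $\bar\ell_*\ge\ell_*$ and $T-2\bar\ell_*=\bar t_*-\ell(\bar t_*)>0$. If $\bar\ell_*=\ell_*$, then $\ell$ is constant on $[t_*,\bar t_*]$. This proves (i).

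Conversely, let $\LL$ be as in the statement. We construct a solution in three steps.

\underline{Step 1.} We define the front. In cases (ii) and (iii), $\ell^i$ and $\LL$ already form a front on $[0,T]$. In case (i), put $S=T-2\bar\ell_*>0$. The initial branch ends at $[2\ell_*,0]$, and the final branch starts at $[T,S]$. We claim that there is $r\in C^0[0,S]$ with
\begin{equation}\label{eq.r}
\int_0^S(r^2-1)_+\dd\eta=2(\bar\ell_*-\ell_*)
\end{equation}
and with the end values
\begin{equation}\label{eq.rends}
r(0)=\frac{p_*}{\sqrt{2\kappa(t_*,\ell_*)}},\qquad r(S)=\frac{\bar p_*}{\sqrt{2\kappa(\bar t_*,\bar\ell_*)}}
\end{equation}
if $X=C^1$, or $r(0)=r(S)=0$ otherwise.

If $\bar\ell_*=\ell_*$, both end values lie in $[-1,1]$ by (i) and \eqref{eq.forward}, and we take $r$ affine. If $\bar\ell_*>\ell_*$, let $r_0$ pass linearly from the end values to $0$ on two short intervals and vanish between them. When the intervals are short enough, the integral in \eqref{eq.r} for $r_0$ is less than $2(\bar\ell_*-\ell_*)$. For $r=r_0+c\,\eta(S-\eta)$, that integral is continuous in $c$ and tends to infinity with $c$. Some $c>0$ therefore gives \eqref{eq.r}.

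For $0\le\eta\le S$, define
\begin{equation}\label{eq.arc}
\Xi(\eta)=2\ell_*+\int_0^\eta\max\{1,r^2\}\dd\eta',\qquad \Pi(\eta)=r(\eta)\sqrt{2\kappa[\Xi(\eta),\eta]}.
\end{equation}
By \eqref{eq.r}, $\Xi(S)=2\ell_*+S+2(\bar\ell_*-\ell_*)=T$. This $C^1$ arc joins the two branches, so we again have a front $\ell$ on $[0,T]$.

\underline{Step 2.} We define the displacement. Put $y=y^i$ on $\Omega^i$ and $y=z$ on $\Omega^f$. These regions are disjoint in case (i). They share one point of the front in case (ii), and the definitions agree on their overlap in case (iii). To fill $\Delta$, we introduce two continuous functions $a,b$ on $[0,T]$. In case (i), let
\[
b(\eta)=\begin{cases}\frac12\int_0^\eta\Pi,&\eta\le S,\\ b(S)+z[T,\eta],&\eta\ge S,\end{cases}\qquad
a(\xi)=\begin{cases}y^i[\xi,0],&\xi\le2\ell_*,\\ -b(H(\xi)),&\xi\ge2\ell_*.\end{cases}
\]
They are continuous because $z[T,S]=y^i[2\ell_*,0]=0$. In cases (ii) and (iii), $\Delta$ is the full triangle $\{0\le\eta\le\xi\le T\}$, and we let
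\[
a(\xi)=y^i[\xi,0],\qquad b(\eta)=z[T,\eta]-z[T,0].
\]
Lemma~\ref{lem.volterra} with $\theta=-x$ gives a continuous solution on $\Delta$ of
\begin{equation}\label{eq.side}
y[\xi,\eta]=a(\xi)+b(\eta)-\frac14\iint_{\Delta\cap\{\xi'\ge\xi,\ \eta'\le\eta\}}g(\cdot,y)\dd\xi'\dd\eta'.
\end{equation}
It satisfies $4\partial_\xi\partial_\eta y=g(\cdot,y)$. The integral in \eqref{eq.side} vanishes on the side $\eta=0$, on the side $\xi=T$, and on the arc \eqref{eq.arc}. On these three sets $y$ therefore equals $y^i$, $z$, and $0$, respectively.

Thus $y$ is continuous on $\Omega$ and vanishes on the front. The lines $\eta=0$ and $\xi=T$ cut any rectangle in $\Omega$ into rectangles contained in $\Omega^i$, $\Omega^f$, or $\Delta$. By \eqref{eq.rect}, $y$ solves the wave equation on all of $\Omega$.

In case (i), differentiating \eqref{eq.side} for $0<\eta<S$ gives
\[
p[\xi,\eta]=\Pi(\eta)-\frac12\int_\xi^{\Xi(\eta)}g(\cdot,y)\dd\xi'.
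\]
So $p=\Pi$ on the arc, where \eqref{eq.arc} now reads as \eqref{eq.forward}. On the two branches, Griffith's criterion holds by Propositions~\ref{prop.free} and \ref{prop.adm}.

\underline{Step 3.} It remains to check that $A,B\in X$ in the decomposition \eqref{eq.rep} on $\Omega$. We know that they belong to $X$ on the projections of $\Omega^i$ and of $\Omega^f$. In case (iii), these projections cover those of $\Omega$ and overlap in intervals of positive length, so we are done.

In case (ii), the projections meet at one point on each axis. In case (i), they leave the gaps $[0,S]$ for $B$ and $[2\ell_*,T]$ for $A$. On these gaps both functions are $C^1$, because $2B'=\Pi-2\partial_\eta W$ and $A=-B\circ H-W$ along the arc. Hence, in both cases, $A$ and $B$ are continuous and piecewise in $X$. This suffices for $X=H^1$ and $X=C^{0,1}$.

If $X=C^1$, then $p$ is continuous along the whole front, by \eqref{eq.rends} or by $p_*=\bar p_*$. So is $q=-p/\max\{1,p^2/(2\kappa)\}$. By \eqref{eq.pq}, $A'$ and $B'$ are continuous at the junctions.

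We have obtained an $X$-solution joining the two states. By Proposition~\ref{prop.free}, it is the only solution with the control $u=y(\cdot,0)$.
\end{proof}

\subsection{Autonomous and Damped Models}

When $g$ and $\kappa$ do not depend on $t$, a final branch that is not truncated can be translated to end at any time $T\ge\bar\ell_*$. Theorem~\ref{thm.main}(i) then gives the exact threshold.

\begin{corollary}[Minimal time]\label{cor.time}
Assume that $g$ and $\kappa$ do not depend on $t$ and that $\ell_*<\infty$. Let $E$ be the set of entry lengths $\bar\ell_*\ge\ell_*$ of the target's $X$-admissible final branches that are not truncated. If $X=C^1$, count $\bar\ell_*=\ell_*$ only when $(\ell^i)'(t_*)=\LL'(\bar t_*)=0$. Then the target is $X$-reachable at a time $T>2\ell_*$ if and only if $T>2\inf E$, where $\inf\emptyset=\infty$.
\end{corollary}

For the model of \cite{RN}, we obtain a condition that can be checked directly on the data.

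\begin{corollary}[Damped model]\label{cor.damped}
Let $g=0$, $\nu\ge0$, and $\kappa=\kappa(x)\ge c>0$. Fix any initial $X$-state, so that $\ell_*<\infty$, and let $\bar\ell_0>\ell_*$. Suppose that a target $X$-state of length $\bar\ell_0$ satisfies
\begin{equation}\label{eq.small}
\max\{\|\bar p\|_{L^\infty},\|\bar q\|_{L^\infty}\}\le e^{-\nu\bar\ell_0}\sqrt{2\kappa(\bar\ell_0)},
\end{equation}
and that $\bar y_1(\bar\ell_0)=0$ if $X=C^1$. Then it is $X$-reachable at every $T>2\bar\ell_0$. The rest state $(\bar\ell_0,0,0)$ is not $X$-reachable at any $T\le2\bar\ell_0$.
\end{corollary}

\begin{proof}
Take the candidate $\LL\equiv\bar\ell_0$ on $[T-\bar\ell_0,T]$. Since $\bar p,\bar q$ are bounded and $\sigma=1$, the function $z$ is Lipschitz. Let $M(s)$ be the essential supremum of its $|p|$ and $|q|$ over $\Omega^f\cap\{t\ge T-s\}$. Every characteristic in $\Omega^f$ reaches $t=T$ after at most one reflection, at which $|p|=|q|$. By \eqref{eq.damped},
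\[
M(s)\le\max\{\|\bar p\|_{L^\infty},\|\bar q\|_{L^\infty}\}+\nu\int_0^sM,\qquad 0<s\le\bar\ell_0.
\]
Gronwall's lemma and \eqref{eq.small} give $q_\LL^2\le2\kappa(\bar\ell_0)$. So $\LL$ is $X$-admissible, and Theorem~\ref{thm.main}(i) applies.

For the rest state, every candidate has $z=0$. As $\LL'<1$ a.e., \eqref{eq.incl} forces $\LL\equiv\bar\ell_0$. Then $\bar\ell_*=\bar\ell_0>\ell_*$, which excludes (ii) and (iii), while (i) requires $T>2\bar\ell_0$.
\end{proof}

\section{Minimal time in the undamped model}\label{sec.time}

From now on $\nu=0$, $g=0$, and $\kappa=\kappa(x)\ge c>0$. Then $p$ depends only on $\eta$, and $q$ only on $\xi$. We parametrize a candidate by the point $x=t+\LL(t)-T$ at which the wave reflected at time $t$ arrives, and we set $\lambda(x)=\LL(t)$. Thus $\lambda'=(1-\sigma)/2$ and $q_\LL(t)=\bar q(x)$. If the candidate is not truncated, then $x$ ranges over $[0,\bar\ell_0]$ and $\bar\ell_*=\lambda(0)$.

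For $\eps\ge0$, let
\[
\gamma_\eps(x,l)=\frac12\Big(1-\frac{\bar q(x)^2}{2\kappa(l)}\Big)_+\mathbf 1_{\{|\bar q(x)|>\eps\}}.
\]
This function is locally Lipschitz in $l$, uniformly in $x$. We call $\eps$ \emph{allowed} if $\eps=0$ when $X=H^1$, and if $\eps>0$ when $X=C^{0,1}$. Where the front moves, \eqref{eq.backward} gives $\sigma=\bar q^2/(2\kappa)$. We need $\sigma>0$ a.e.\ in the first class, and $\sigma$ bounded away from $0$ in the second. In these two classes, the admissible final branches therefore correspond exactly to the Lipschitz solutions, for some allowed $\eps$, of
\begin{equation}\label{eq.lambda}
\lambda(\bar\ell_0)=\bar\ell_0,\qquad\bar q(x)^2\le2\kappa(\lambda(x)),\qquad\lambda'(x)\in\{0,\gamma_\eps(x,\lambda(x))\}\quad\text{a.e.}
\end{equation}

\subsection{\texorpdfstring{$H^1$- and $C^{0,1}$}{H1- and C01}-Controllability}

For constant $\kappa$, the function $\gamma_\eps$ depends only on $x$, and $\ell_*$ is given by \eqref{eq.lstar}. Let $Q(\xi)$, for $0\le\xi\le2\ell_*$, be the component $q$ of $y^i$. Explicitly, $Q=q_0$ on $[0,\ell_0]$, and
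\[
Q\Big(\ell_0+\int_x^{\ell_0}\rho\Big)=-\frac{p_0(x)}{\rho(x)}\quad(0<x<\ell_0),\qquad\rho=\max\Big\{1,\frac{p_0^2}{2\kappa}\Big\}.
\]
We also set
\[
\Theta=\bar\ell_0+|\{\bar q=0\}|+\frac1{2\kappa}\int_0^{\bar\ell_0}\bar q^2\dd x.
\]

\begin{theorem}[Constant toughness]\label{thm.const}
Let $\kappa$ be constant and $X\in\{H^1,C^{0,1}\}$. A target $X$-state is $X$-reachable at time $T$ if and only if the following holds.
\begin{enumerate}[label=(\alph*)]
\item When $T>2\ell_*$: we have $\bar\ell_0\ge\ell_*$, $\|\bar q\|_{L^\infty}^2\le2\kappa$, and $T>\Theta$.
\item When $\ell_*\le T\le2\ell_*$: with $x_*=2\ell_*-T$, we have $\bar\ell_0\ge\ell_*$, $\bar q=Q(T+\cdot)$ a.e.\ on $(0,x_*)$, $\bar q^2\le2\kappa$ a.e.\ on $(x_*,\bar\ell_0)$, and $\bar\ell_0-\ell_*\le\int_{x_*}^{\bar\ell_0}\gamma_\eps$ for some allowed $\eps$.
\item When $T<\ell_*$: we have $\bar\ell_0=\ell^i(T)$, $\bar q=Q(T+\cdot)$ a.e.\ on $(0,\bar\ell_0)$, and $\bar p=p_0(\cdot-T)$ a.e.\ on $(T,\bar\ell_0)$.
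\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk.theta}
Suppose that $\bar\ell_0\ge\ell_*$ and $\|\bar q\|_{L^\infty}^2\le2\kappa$. Then
\begin{equation}\label{eq.theta}
\Theta=2\bar\ell_0-2\int_0^{\bar\ell_0}\gamma_0\dd x.
\end{equation}
Each of (b) and (c) implies $\Theta\le2\ell_*$. So if $\Theta>2\ell_*$, the set of all control times is exactly $(\Theta,\infty)$. Moreover, $\Theta$ is less than the time $2\bar\ell_0$ of \cite[Corollary 4.6]{DS} unless $\bar q^2\in\{0,2\kappa\}$ a.e.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm.const}]
(a) Problem \eqref{eq.lambda} on $[0,\bar\ell_0]$ has a solution only if $\|\bar q\|_{L^\infty}^2\le2\kappa$. In that case the possible values of $\lambda(0)$ fill the interval $[\bar\ell_0-\int_0^{\bar\ell_0}\gamma_\eps,\bar\ell_0]$, as the choices $\lambda'=\gamma_\eps\mathbf 1_{(0,s)}$ show. Also $\int\gamma_\eps\uparrow\int\gamma_0$ as $\eps\downarrow0$. By \eqref{eq.theta}, the interval meets $[\ell_*,T/2)$ for some allowed $\eps$ exactly when $\bar\ell_0\ge\ell_*$ and $T>\Theta$. Now apply Theorem~\ref{thm.main}(i).

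(b) A solution has $q=Q$ for $\xi\le2\ell_*$, and its front satisfies $\lambda(x_*)=\ell_*$. Together with \eqref{eq.lambda}, this proves necessity.

Conversely, let $\lambda$ follow the initial branch on $[0,x_*]$, which is possible since $T\ge\ell_0$. On $[x_*,\bar\ell_0]$, take $\lambda'=\gamma_\eps$ until $\lambda$ reaches $\bar\ell_0$, and $\lambda'=0$ afterwards. This branch is admissible. On the first interval, this is because $q_\LL=Q$ and $(\ell^i,y^i)$ is an $X$-solution. In $\Omega^f\cap\{x\ge t\}$, the functions $z$ and $y^i$ have the same $\xi$-derivative. Each segment of constant $\eta$ in that set ends on the front, where both vanish. Hence $z=y^i$ there, and Theorem~\ref{thm.main}(ii) or (iii) applies.

(c) Necessity follows from Proposition~\ref{prop.free}(iii) and the constancy of $p$ and $q$ along their characteristics. For sufficiency, let $\LL$ be the restriction of $\ell^i$ and argue as in (b). A segment of constant $\eta$ may now also end on $\{T\}\times[T,\bar\ell_0]$. There $z=y^i$, since the two functions have the same $x$-derivative and vanish at $\bar\ell_0$.
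\end{proof}

For variable $\kappa$, the constraint in \eqref{eq.lambda} depends on the path. We relax the inclusion as follows. Let $\KK_\eps$ be the set of Lipschitz functions $\lambda:[0,\bar\ell_0]\to[\ell_*,\infty)$ such that
\[
\lambda(\bar\ell_0)=\bar\ell_0,\qquad\bar q^2\le2\kappa(\lambda),\qquad0\le\lambda'\le\gamma_\eps(\cdot,\lambda)\quad\text{a.e.}
\]

\begin{theorem}[Variable toughness]\label{thm.var}
Let $X\in\{H^1,C^{0,1}\}$ and $T>2\ell_*$. Assume that $\kappa$ is monotone in a neighbourhood of almost every point, or that $\bar q$ has a representative that is continuous at almost every point. Then each nonempty $\KK_\eps$ has a least element $\lambda_\eps$. The target is $X$-reachable at time $T$ if and only if, for some allowed $\eps$,
\[
\KK_\eps\ne\emptyset\qquad\text{and}\qquad T>2\lambda_\eps(0).
\]
If $\kappa$ is nonincreasing, let $m'=\gamma_\eps(\cdot,m)$ and $m(\bar\ell_0)=\bar\ell_0$. Then $\KK_\eps\neq\emptyset$ exactly when $\bar\ell_0\ge\ell_*$ and $\bar q^2\le2\kappa(\max\{m,\ell_*\})$ a.e., and in that case $\lambda_\eps=\max\{m,\ell_*\}$.
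\end{theorem}

\begin{proof}
\underline{Step 1.} The elements of $\KK_\eps$ have slopes in $[0,\frac12]$, and the defining inequalities, in integrated form, pass to uniform limits. So $\KK_\eps$ is compact in $C^0$. It is also closed under pointwise minima. A minimizer of $\int\lambda$ over $\KK_\eps$ is therefore a least element.

Every solution of \eqref{eq.lambda} with $\lambda(0)\ge\ell_*$ lies in $\KK_\eps$. By Theorem~\ref{thm.main}(i), it suffices to find, for each $\lambda\in\KK_\eps$, a solution $\mu$ of \eqref{eq.lambda} with $\mu(0)=\lambda(0)$. This is a bang-bang principle, in which the constraint must be preserved.

\underline{Step 2.} Call $I=[x_1,x_2]$ \emph{good} if $\kappa$ is monotone on $\lambda(I)$, or if $\bar q^2\le2\min_{\lambda(I)}\kappa$ a.e.\ on $I$. On a good interval we define $\mu$ as follows.
\begin{itemize}
\item If $\kappa$ is nonincreasing on $\lambda(I)$, solve $n'=\gamma_\eps(\cdot,n)$ backward from $n(x_2)=\lambda(x_2)$. Comparison gives $n\le\lambda$. Put $\mu=\max\{n,\lambda(x_1)\}$, so that $\lambda(x_1)\le\mu\le\lambda$.
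\item Otherwise, solve the same equation forward from $n(x_1)=\lambda(x_1)$. Comparison gives $n\ge\lambda$. Put $\mu=\min\{n,\lambda(x_2)\}$, so that $\lambda\le\mu\le\lambda(x_2)$.
\end{itemize}
In each case $\mu=\lambda$ at the endpoints, and $\mu'\in\{0,\gamma_\eps(\cdot,\mu)\}$ a.e. The constraint $\bar q^2\le2\kappa(\mu)$ holds because $\kappa(\mu)\ge\kappa(\lambda)$ in the monotone cases, and because $\mu(I)=\lambda(I)$ in the remaining case.

\underline{Step 3.} Let $U$ be the union of the interiors of the good intervals. We claim that $\lambda'=0$ a.e.\ outside $U$. Under the assumption on $\kappa$, the function $\lambda$ maps the complement of $U$ into a null set. The claim follows, since the derivative of a Lipschitz function vanishes a.e.\ on the preimage of a null set. Under the assumption on $\bar q$, every interior continuity point with $\bar q^2<2\kappa(\lambda)$ lies in $U$. So $\gamma_\eps(\cdot,\lambda)=0$ a.e.\ outside $U$, and the claim follows again.

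Subintervals of good intervals are good. Hence $U$ is a countable union of good intervals with disjoint interiors. Define $\mu'$ on each of them by Step 2, put $\mu'=0$ elsewhere, and integrate from $\mu(0)=\lambda(0)$. The functions $\mu$ and $\lambda$ have equal increments on each interval. So $\mu$ coincides with the function of Step 2 on each interval, and with $\lambda$ outside $U$. Thus $\mu$ solves \eqref{eq.lambda}.

Finally, comparison gives $\lambda\ge\max\{m,\ell_*\}$ for all $\lambda\in\KK_\eps$. If $\kappa$ is nonincreasing, this lower bound inherits the constraint from any such $\lambda$. This proves the last assertion.
\end{proof}

For variable toughness, the distinction between $\eps=0$ and $\eps>0$ matters.

\begin{example}\label{ex.counter}
Let $\kappa(x)=1+e^{-x}$, and take the initial state $(1,0,0)$, so that $\ell_*=1$. On $[1,2]$ solve
\[
m'=\frac12\Big(1-\frac{(2-x)^2}{2\kappa(m)}\Big),\qquad m(2)=2,
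\]
and note that $m(1)\ge\frac32$. Consider the $C^{0,1}$-state with $\bar\ell_0=2$ and $\bar y_0=0$, and with $\bar y_1=\sqrt{2\kappa(m(1))}$ on $[0,1]$ and $\bar y_1=2-x$ on $(1,2]$. The function $m(\max\{x,1\})$ solves \eqref{eq.lambda} with $\eps=0$. For $T>4$, the target is therefore $H^1$-reachable. It also satisfies the hypotheses of \cite[Theorem 4.1]{DS}, which ask only that $\LL'<1$ a.e.

On the other hand, the constraint on $[0,1]$ forces every solution of \eqref{eq.lambda} to satisfy $\lambda(1)\le m(1)$. On $[1,2]$, comparison from $x=1$ gives $\lambda\le m$, and comparison from $x=2$ gives $\lambda\ge m$. So $\lambda=m$ there, and the front moves where $\bar q$ is arbitrarily small. No $\eps>0$ is possible, and no $C^{0,1}$-solution reaches this target at these times. Thus the condition $\|\LL'\|_{L^\infty}<1$ has to be added to that theorem.
\end{example}

\subsection{\texorpdfstring{$C^1$}{C1}-Controllability}

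Let $\kappa$ be constant and $\bar q$ continuous. Let $\mathcal I$ be the family of connected components of $\{x\in[0,\bar\ell_0]:\bar q(x)^2<2\kappa\}$ on which $\bar q$ has no zero. For $J\subset\mathcal I$, let $\Gamma_J$ equal $\gamma_0$ on the intervals in $J$ and $0$ elsewhere, and put $L_J=\bar\ell_0-\int_0^{\bar\ell_0}\Gamma_J$.

\begin{theorem}[Constant toughness, $C^1$ controls]\label{thm.c1}
Let $\kappa$ be constant and $T>2\ell_*$. A target $C^1$-state is $C^1$-reachable at time $T$ if and only if $\|\bar q\|_{L^\infty}^2\le2\kappa$ and there is $J\subset\mathcal I$ such that
\begin{equation}\label{eq.c1}
\bar q(\bar\ell_0)=-\big(1-2\Gamma_J(\bar\ell_0)\big)\,\bar p(\bar\ell_0),\qquad\ell_*\le L_J<T/2,
\end{equation}
with $(\ell^i)'(t_*)=\Gamma_J(0)=0$ in case $L_J=\ell_*$.
\end{theorem}

\begin{proof}
Put $\gamma=\frac12(1-\bar q^2/(2\kappa))$. The first two conditions in \eqref{eq.backward} say that $\gamma\ge0$ and $\lambda'(\lambda'-\gamma)=0$. For a $C^1$-admissible branch they hold everywhere, by continuity, and $\lambda'<\frac12$. On each component of $\{\gamma>0\}$, the continuous function $\lambda'/\gamma$ is then identically $0$ or identically $1$. The second option requires that $\bar q$ have no zero on that component. Hence $\lambda'=\Gamma_J$ for some $J\subset\mathcal I$.

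Conversely, if $\gamma\ge0$, each $\Gamma_J$ is less than $\frac12$ everywhere. It is also continuous, since $0\le\Gamma_J\le\gamma$ and $\gamma$ vanishes off the components. So $\lambda'=\Gamma_J$ defines a $C^1$ candidate that satisfies \eqref{eq.incl}, with $\|\LL'\|_{L^\infty}<1$ and entry length $L_J$. As $\sigma=1-2\lambda'$, the identity in \eqref{eq.c1} is \eqref{eq.terminal}. Theorem~\ref{thm.main}(i) completes the proof.
\end{proof}

\begin{example}
Let $\kappa$ be constant, and start from $(\ell_0,0,0)$. Take as target the equilibrium $\bar y_0=k(\bar\ell_0-x)$, $\bar y_1=0$, where $\bar\ell_0\ge2\ell_0$ and $0<k^2<2\kappa$. By Remark~\ref{rmk.theta}, it is reachable with a Lipschitz control exactly when
\[
T>\Big(1+\frac{k^2}{2\kappa}\Big)\bar\ell_0.
\]
For $C^1$ controls, $\mathcal I$ consists of the single interval $[0,\bar\ell_0]$, and \eqref{eq.c1} forces $J=\emptyset$. The target is thus reachable with a $C^1$ control exactly when $T>2\bar\ell_0$. As $k\to0$, the Lipschitz time tends to $\bar\ell_0$. At $k=0$ it equals $2\bar\ell_0$, by Corollary~\ref{cor.damped}. The minimal time is therefore discontinuous at the rest state.
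\end{example}

\begin{thebibliography}{DLN16}

\bibitem[BC81]{BC} C.~Bardos and G.~Chen, \emph{Control and stabilization for the wave equation, Part III: Domain with moving boundary}, SIAM J. Control Optim. \textbf{19} (1981), 123--138.

\bibitem[Cir69]{Ci} M.~Cirin\`a, \emph{Boundary controllability of nonlinear hyperbolic systems}, SIAM J. Control \textbf{7} (1969), 198--212.

\bibitem[DLN16]{DLN} G.~Dal Maso, G.~Lazzaroni, and L.~Nardini, \emph{Existence and uniqueness of dynamic evolutions for a peeling test in dimension one}, J. Differential Equations \textbf{261} (2016), 4897--4923.

\bibitem[DS25]{DS} N.~De Nitti and A.~Shao, \emph{Controllability of a one-dimensional dynamic debonding model}, arXiv:2508.19755 (August 2025).

\bibitem[Fre90]{Fr} L.~B.~Freund, \emph{Dynamic Fracture Mechanics}, Cambridge University Press, 1990.

\bibitem[LY03]{LY} T.~Li and L.~Yu, \emph{Contr\^olabilit\'e exacte fronti\`ere pour les \'equations des ondes quasi lin\'eaires unidimensionnelles}, C. R. Acad. Sci. Paris, Ser. I \textbf{337} (2003), 271--276.

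\bibitem[Lio88]{Li} J.-L.~Lions, \emph{Exact controllability, stabilization and perturbations for distributed systems}, SIAM Rev. \textbf{30} (1988), 1--68.

\bibitem[Mok20]{Mo} Y.~Mokhtari, \emph{On boundary controllability and stabilizability of the 1D wave equation in non-cylindrical domain}, arXiv:2003.02747.

\bibitem[RN18]{RN} F.~Riva and L.~Nardini, \emph{Existence and uniqueness of dynamic evolutions for a one-dimensional debonding model with damping}, J. Evol. Equ.; arXiv:1810.12006.

\bibitem[Rus78]{Ru} D.~L.~Russell, \emph{Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions}, SIAM Rev. \textbf{20} (1978), 639--739.

\bibitem[SZ21]{SZ} Y.~Sara\c{c} and E.~Zuazua, \emph{Sidewise control of 1-d waves}, arXiv:2101.00473.

\bibitem[Sha19]{Sh} A.~Shao, \emph{On Carleman and observability estimates for wave equations on time-dependent domains}, Proc. Lond. Math. Soc. \textbf{119} (2019), 998--1064.

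\bibitem[Zua93]{Zu} E.~Zuazua, \emph{Exact controllability for semilinear wave equations in one space dimension}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 109--129.

\end{thebibliography}

\end{document}
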